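\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{defn}[equation]{Definition}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{ques}[equation]{Question}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\dfn}{\textbf}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Annihilators of arbitrary elements in Cayley-Dickson algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biss, Christensen, Dugger, and Isaksen computed dimensions of annihilators
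on a codimension 4 subspace of the Cayley-Dickson algebra $A_n$. We remove
the restriction to that subspace. We then classify all zero-divisors of
$A_5$ by the dimensions of their annihilators, prove that the
zero-divisors of $A_n$ form an irreducible complex hypersurface for
$n\geq 6$, and count the components of the spaces of zero-divisors with
large annihilators.
\end{abstract}

\maketitle

\section{Introduction}

The Cayley-Dickson algebra $A_n$ is the real algebra of dimension $2^n$
obtained by doubling $\R$ a total of $n$ times. It has zero-divisors once
$n\geq4$, and a basic problem is to find the dimension of the annihilator
of a given element. Moreno \cite{M1} showed that this dimension is a
multiple of 4, and Biss, Dugger, and Isaksen \cite{BDI} found the sharp
upper bound $2^n-4n+4$. Biss, Christensen, Dugger, and Isaksen
\cite[Theorems 1.3 and 1.5]{BCDI1} expressed the dimension of an
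annihilator in $A_{n+1}$ in terms of data in $A_n$. Their formula applies
on a subspace $\HH_{n+1}^\perp$ of codimension 4, and they left the other
elements as an open problem. In this paper we treat those elements and use
the answer to study the zero-divisor locus as a whole.

Our method is to regard a zero-divisor of $A_{n+1}$ as an imaginary element
of the complexification of $A_n$. The dimension of its annihilator is then
read off from the rank of a skew-symmetric matrix that depends
complex-linearly on the element. In suitable coordinates
$\HH_{n+1}^\perp$ is a complex hyperplane, and away from this hyperplane
the annihilator is an eigenspace (Theorem \ref{thm:kernel}). The
computation itself is short, and most of the paper concerns its
consequences. Section \ref{sctn:A5} solves the eigenvalue problem for
$A_5$. Section \ref{sctn:hyp} factors the equation of the zero-divisor
locus for every $n$. Sections \ref{sctn:large} and \ref{sctn:stable} are
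about large annihilators.

Work since \cite{BCDI1} includes the eigentheory of left multiplication
\cite{BCDI2}, Pixton's results on alternators \cite{P}, and Zhilina's
description of annihilators of elements with two alternative coordinates
\cite{Z}, which extends results of \cite{M1}. The closest recent paper is
by Koebisu \cite{K}, who constructs from traces a real polynomial of
degree 14 that detects the zero-divisors of $A_5$. That paper asks whether
the polynomial factors and how its zero set is stratified by the dimension
of the annihilator. We answer both questions.

For $n\geq6$ our description of an individual annihilator in $A_n$ is
inductive, as is the one in \cite{BCDI1}: it refers to a linear problem in
$A_{n-1}$. We do not list all the strata for these $n$.

\subsection*{Statement of Results}

Write $A_n=A_{n-1}\times A_{n-1}$, let $i_n=(0,1)$, and let $\C_n$ be the
span of $1$ and $i_n$. Let $\HH_{n+1}=\C_n\times\C_n$. Following
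\cite{BCDI1}, put
\[
\{a,b\}=\tfrac1{\sqrt2}\big(a+b,\ i_n(b-a)\big)
\]
for $a$ and $b$ in $\C_n^\perp$, and let $\gamma\mapsto\tilde\gamma$ be the
isomorphism $\C_n\to\C_{n+1}$ that takes $i_n$ to $i_{n+1}$. All
zero-divisors of $A_{n+1}$ lie in $\C_{n+1}^\perp$, and each element of
this space has a unique expression $\{a,b\}+\tilde\gamma(0,i_n)$. The
theorems of \cite{BCDI1} cover $\gamma=0$. The next theorem covers every
other value. Let $\ell_a(x)$ be the orthogonal projection of $ax$ onto
$\C_n^\perp$.

\begin{thm}\label{thm:main}
Let $n\geq3$, and let $z=\{a,b\}+\tilde\gamma(0,i_n)$, where $a$ and $b$
belong to $\C_n^\perp$ and $\gamma$ is a non-zero element of $\C_n$. Put
\[
E=\big\{y\in\C_n^\perp : 2\ell_a\ell_b(y)=-\gamma^2y\big\}.
\]
Then $\dim\Ann z=\dim E$. A real-linear isomorphism $E\to\Ann z$ takes $y$
to the projection of $\{\sqrt2(\gamma^*)^{-1}\ell_b(y),\,y\}$ onto the
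orthogonal complement of $\C_{n+1}z$. The annihilator is zero if $a$ or $b$
is zero, and otherwise
\[
\dim\Ann z\leq 2^n-4-\max(\dim\Ann a,\dim\Ann b).
\]
\end{thm}

Large annihilators of $a$ and $b$ therefore force a small annihilator of
$z$, which is the opposite of what happens when $\gamma=0$. For elements
with one coordinate a real multiple of $i_n$, the link with eigenvalues
goes back to Moreno \cite[Section 4]{M3}.

The other results are best stated in complex coordinates. Let $W_m$ be the
complexification of the imaginary part of $A_m$. It carries a
complex-bilinear inner product $B$, a quadratic form $q(z)=B(z,z)$, and a
cross product. Sections \ref{sctn:cd} and \ref{sctn:mult} give explicit
identifications
\[
\C_n^\perp=W_{n-1}=\C\times W_{n-2}\times W_{n-2}.
\]
We write elements as $z=[t;a,b]$. Then $q(z)=B(a,b)-t^2$, and $\HH_n^\perp$
is the hyperplane $t=0$. For $n=5$, the entries $a$ and $b$ lie in
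$W_3=\C^7$ with its octonionic cross product.

\begin{thm}\label{thm:A5}
Let $z=[t;a,b]$ be a non-zero element of $\C_5^\perp$.
\begin{enumerate}
\item $\dim\Ann z\geq4$ if and only if
$q(z)\big(q(z)^2+q(a\times b)\big)=0$.
\item $\dim\Ann z\geq8$ if and only if either $t=q(a)=q(b)=0$, or else
$q(z)=0$ and $a\times b\in\spn(a,b)$.
\item $\dim\Ann z\geq12$ if and only if $q(z)=0$ and $a\times b=0$.
\item $\dim\Ann z=16$ if and only if $t=q(a)=q(b)=0$ and one of $a$, $b$
is zero.
\end{enumerate}
\end{thm}

Part (4) restates a result of \cite{BDI}, and the slice $t=0$ is the
subject of \cite[Section 7]{BCDI1}. The factorization in part (1) turns
out to be special to $A_5$.

\begin{thm}\label{thm:hyp}
Let $n\geq4$. The zero-divisors of $A_n$, together with $0$, form a
complex hypersurface of degree $2^{n-2}-2$ in $\C_n^\perp$. For $n\neq5$
it is irreducible. For $n=5$ its irreducible components are a quadric and
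a quartic.
\end{thm}

It follows that the space of unit zero-divisors has dimension $2^n-5$ and
is $(2^{n-1}-4)$-connected (Corollary \ref{cor:link}).

Outside $\HH_n^\perp$, annihilators have dimension at most $2^{n-1}-4$
\cite[Theorem 8.1]{BCDI1}, and \cite[Question 8.3]{BCDI1} asks for the
elements whose annihilators have exactly this dimension. Inside
$\HH_n^\perp$, the formulas of that paper reduce the question to $A_{n-1}$.
We find all the remaining elements. Define subsets $S_m$ of $W_m$ by
$S_3=W_3$ and
\[
S_{m+1}=\big\{[\tau;v,0],\ [\tau;0,v] : v\in W_m\big\}\cup
\big\{[\tau;\alpha v,\beta v] : v\in S_m\big\},
\]
where $\tau$, $\alpha$, and $\beta$ range over $\C$.

\begin{thm}\label{thm:large}
Let $n\geq5$. An element of $A_n$ outside $\HH_n^\perp$ has an annihilator
of dimension $2^{n-1}-4$ if and only if it equals $[t;\alpha u,\beta u]$
with $u$ in $S_{n-2}$ and $t^2=\alpha\beta\,q(u)\neq0$.
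\end{thm}

Let $n\geq4$, and let $c$ be a multiple of 4 with $0\leq c\leq2^n-4n$.
Write $T_n^c$ for the space of unit vectors $z$ in $A_n$ with
$\dim\Ann z\geq2^n-4n+4-c$. The stability theorem
\cite[Theorem 1.7]{BCDI1} says that $T_{n+1}^c$ consists of two copies of
$T_n^c$ when $n\geq\frac c4+4$. We show that these doublings account for
all of the components.

\begin{thm}\label{thm:components}
The space $T_n^c$ is connected if $n\leq\frac c4+4$. Otherwise it has
exactly $2^{n-4-c/4}$ components, each homeomorphic to $T^c_{c/4+4}$.
\end{thm}

The case $c=0$ is in \cite{BDI}. The shape of a stable component is posed
as a problem in \cite{BCDI1}, and Corollary \ref{cor:T4} determines it for
$c=4$. Finally, Theorem \ref{thm:degenerate} gives a negative answer to
the question on degenerate subalgebras at the end of
\cite[Section 4]{BCDI1}.

\section{Cayley-Dickson algebras}\label{sctn:cd}

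Starting from $A_0=\R$ with trivial conjugation, the \dfn{Cayley-Dickson
algebra} $A_n=A_{n-1}\times A_{n-1}$ is defined by
\[
(a,b)^*=(a^*,-b),\qquad (a,b)(c,d)=(ac-d^*b,\ da+bc^*).
\]
It contains $A_{n-1}\times0$ as a subalgebra, and
$\langle x,y\rangle=\operatorname{Re}(xy^*)$ is its standard Euclidean
inner product. Let $L_x$ be left multiplication by $x$. The
\dfn{annihilator} $\Ann x$ is the kernel of $L_x$, and a \dfn{zero-divisor}
is a non-zero element with non-zero annihilator. Dimensions of
annihilators are always real dimensions. We use four known facts.

\begin{lemma}\label{lem:known}
Let $x$ and $y$ be non-zero elements of $A_n$.
\begin{enumerate}
\item If $xy=0$, then $x$ and $y$ belong to $\C_n^\perp$
\cite[Corollary 1.9]{M1}, \cite[Lemma 9.5]{BDI}.
\item $\dim\Ann x\leq2^n-4n+4$ \cite[Proposition 9.10]{BDI}.
\item The adjoint of $L_x$ is $L_{x^*}$ \cite[Lemma 3.4]{BDI}.
\item $\tr(L_{x^*}L_x)=2^n|x|^2$ \cite[Lemma 3.16]{BCDI2}.
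\end{enumerate}
\end{lemma}

\subsection*{The cross product}

Let $V_m$ be the imaginary part of $A_m$. The \dfn{cross product} of $x$
and $y$ in $V_m$ is the imaginary part $x\times y=xy+\langle x,y\rangle$
of $xy$. It is anti-commutative, and $\langle x\times y,z\rangle$ is
alternating by Lemma \ref{lem:known}(3).

\begin{defn}
Let $W_m=V_m\otimes\C$. Extend the cross product and the inner product
complex-bilinearly, and call the latter $B$. For $z$ in $W_m$, put
\[
q(z)=B(z,z),\quad X_z(w)=z\times w,\quad K(z)=\ker X_z,\quad
r(z)=\half\operatorname{rank}X_z.
\]
\end{defn}

We write $\iota$ for the scalar $\sqrt{-1}$ and $\bar z$ for the complex
conjugate of $z$. For subspaces of $W_m$, spans and dimensions are complex,
and $\perp$ refers to $B$. A vector $z$ is \dfn{isotropic} if $q(z)=0$.
The map $X_z$ is skew with respect to $B$. Hence $r(z)$ is an integer,
$\dim K(z)$ is odd, and $\im X_z=K(z)^\perp$.

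For $x$ in $V_m$, the map $L_x$ preserves the span of $1$ and $x$ and
agrees with $X_x$ on its orthogonal complement. Lemma \ref{lem:known}(4)
gives $\tr X_x^2=-(2^m-2)|x|^2$. By polarization,
\begin{equation}\label{eq:trace}
\tr(X_bX_a)=-(2^m-2)B(a,b)\qquad\text{for $a$ and $b$ in $W_m$.}
\end{equation}

\subsection*{Complex structure}

Identify $\C_{m+1}$ with $\C$ by $i_{m+1}\mapsto\iota$, and identify
$\C_{m+1}^\perp=V_m\times V_m$ with $W_m$ by $(u,v)\mapsto u-\iota v$.
Since $i_{m+1}(u,v)=(v,-u)$, left multiplication by $\C_{m+1}$ becomes
scalar multiplication.

\begin{lemma}\label{lem:product}
The product in $A_{m+1}$ of two elements $z$ and $w$ of $W_m$ is
\[
zw=-B(z,\bar w)+\overline{z\times w}\ \in\ \C\oplus W_m.
\]
If $z\neq0$, then $\Ann z$ is the Hermitian orthogonal complement of $z$
in $K(z)$, and
\[
\dim\Ann z=2\dim K(z)-2=2^{m+1}-4-4r(z).
\]
\end{lemma}

\begin{proof}
For imaginary $a$, $b$, $c$, and $d$, we have
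$(a,b)(c,d)=(ac+db,\,da-bc)$. The component in $\C_{m+1}$ is
\[
-\langle a,c\rangle-\langle b,d\rangle
-\iota\big(\langle a,d\rangle-\langle b,c\rangle\big)
=-B(a-\iota b,c+\iota d).
\]
The other component is $(a\times c-b\times d,\,-a\times d-b\times c)$,
which corresponds to $(a+\iota b)\times(c+\iota d)$. The claims about
$\Ann z$ follow from Lemma \ref{lem:known}(1) and the fact that $z$ lies in
$K(z)$.
\end{proof}

From now on, we call an element of $W_m$ a zero-divisor when it is one in
$A_{m+1}$. Lemma \ref{lem:known}(2) says that
\begin{equation}\label{eq:rmin}
r(z)\geq m-1\qquad\text{for all non-zero $z$ in $W_m$.}
\end{equation}

\section{Multiplication Formulas}\label{sctn:mult}

The identification above gives $V_{m+1}=\R i_{m+1}\oplus W_m$ as a real
vector space. We now complexify a second time.

\begin{defn}
Identify $W_{m+1}$ with $\C\times W_m\times W_m$ by the complex-linear
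extension of the map
\[
\rho\,i_{m+1}+z\mapsto[\iota\rho;\,z,\bar z]\qquad(\rho\in\R,\ z\in W_m).
\]
\end{defn}

\begin{prop}\label{prop:mult}
In $W_{m+1}$,
\begin{align*}
[t;a,b]\times[s;x,y]&=\big[\half B(b,x)-\half B(a,y);\
tx-sa+b\times y,\ sb-ty+a\times x\big],\\
B\big([t;a,b],[s;x,y]\big)&=\half B(a,y)+\half B(b,x)-ts.
\end{align*}
\end{prop}

\begin{proof}
Both sides are complex-bilinear, so it is enough to compare them on
$V_{m+1}$. The second formula holds there because the Euclidean inner
product of $z$ and $w$ in $W_m$ is the real part of $B(z,\bar w)$.

Both sides of the first formula are anti-commutative. The cross product of
$i_{m+1}$ and $w$ is $i_{m+1}w=[0;\iota w,-\iota\bar w]$. By Lemma
\ref{lem:product}, the imaginary part of $zw$ is
\[
\big[\half B(\bar z,w)-\half B(z,\bar w);\
\bar z\times\bar w,\ z\times w\big].
\]
These agree with the right-hand side.
\end{proof}

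We do not claim this formula as new. For $m=2$ it is a form of Zorn's
vector-matrix multiplication. In general it repackages the formulas of
\cite[Section 4]{BCDI1}, through the dictionary below. Lemley \cite{L} has
used a recursion of the same kind for the cross product to obtain a fast
multiplication algorithm.

\begin{lemma}\label{lem:dictionary}
For $a$ and $b$ in $\C_n^\perp=W_{n-1}$ and $\gamma$ in $\C_n=\C$,
\[
\{a,b\}+\tilde\gamma(0,i_n)=[\gamma;\sqrt2\,b,\sqrt2\,\bar a]
\qquad\text{and}\qquad \ell_a\ell_b=X_{\bar a}X_b.
\]
\end{lemma}

\begin{proof}
The element $(0,i_n)$ corresponds to $-\iota[\iota;0,0]=[1;0,0]$, and
$\sqrt2\{a,b\}$ corresponds to
\[
[0;a+b,\bar a+\bar b]-\iota\,[0;\iota(b-a),-\iota(\bar b-\bar a)]
=[0;2b,2\bar a].
\]
The second claim holds because $\ell_a(x)=\overline{a\times x}$ by Lemma
\ref{lem:product}.
\end{proof}

Proposition \ref{prop:mult} also shows that the \dfn{swap}
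$[t;a,b]\mapsto[-t;b,a]$ preserves $B$ and the cross product.

\section{Annihilation in $\C_{n+1}^\perp$}\label{sctn:ann}

\begin{defn}
Non-zero elements $a$ and $b$ of $W_m$ form a \dfn{$D$-pair} if
$a\in\im X_b$ and $b\in\im X_a$. For $z=[t;a,b]$ with $t\neq0$, let
$E(z)$ be the kernel of $t^2+X_bX_a$ on $W_m$.
\end{defn}

The $D$-pairs correspond to the $D$-locus of \cite{BCDI1}. Parts (2) and
(3) of the next theorem are \cite[Theorem 10.2]{BDI} and
\cite[Theorem 1.5]{BCDI1} in our coordinates. We prove them too, since
they come from the same equations as part (1).

\begin{thm}\label{thm:kernel}
Let $m\geq2$, and let $z=[t;a,b]$ be a non-zero element of $W_{m+1}$.
\begin{enumerate}
\item If $t\neq0$, then
$K(z)=\C z\oplus\big\{[0;x,t^{-1}a\times x] : x\in E(z)\big\}$.
In particular, $\dim E(z)$ is even and $\dim\Ann z=2\dim E(z)$.
\item If $z$ is $[0;a,0]$, then $r(z)=r(a)+1$; likewise for $[0;0,b]$.
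\item If $t=0$ and $a$ and $b$ are non-zero, then $r(z)=r(a)+r(b)$ when
they form a $D$-pair, and $r(z)=r(a)+r(b)+1$ otherwise.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop:mult}, $[s;x,y]$ lies in $K(z)$ exactly when
\[
B(b,x)=B(a,y),\qquad b\times y=sa-tx,\qquad a\times x=ty-sb.
\]

Suppose that $t\neq0$. After subtracting a unique multiple of $z$, we may
take $s=0$. The last two equations then say that $y=t^{-1}a\times x$ and
$x\in E(z)$. They imply that $x\in\im X_b$ and $y\in\im X_a$, so both
sides of the first equation vanish. This proves (1).

If $t=0$ and $b=0$, the solutions are given by $s=0$, $x\in K(a)$, and
$y\in a^\perp$. Counting dimensions and using the swap gives (2).

For (3), the solutions with $s=0$ form the kernel of the functional
$B(b,x)-B(a,y)$ on $K(a)\oplus K(b)$. This functional is zero exactly for
$D$-pairs. The last two equations can be solved with $s=1$ exactly for
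$D$-pairs, and in that case $B(b,x)=-B(a\times x,x)=0$ and similarly
$B(a,y)=0$. Therefore $\dim K(z)$ is $\dim K(a)+\dim K(b)+1$ for a
$D$-pair, and it is $\dim K(a)+\dim K(b)-1$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:dictionary}, $z=[\gamma;\sqrt2b,\sqrt2\bar a]$ and
$E=E(z)$. The same lemma gives
\[
\{\sqrt2(\gamma^*)^{-1}\ell_b(y),\,y\}
=\sqrt2\,[0;y,\gamma^{-1}\sqrt2\,b\times y].
\]
By Theorem \ref{thm:kernel}(1), as $y$ ranges over $E$ these elements form
a complement of $\C z$ in $K(z)$. By Lemma \ref{lem:product}, this
complement projects isomorphically onto $\Ann z$.

An eigenspace of $X_{\bar a}X_b$ with non-zero eigenvalue has complex
dimension at most $2\min(r(a),r(b))$. The last claims follow, since
$4r(a)=2^n-4-\dim\Ann a$ for $a\neq0$.
\end{proof}

In Theorem \ref{thm:kernel}(1) we have $\dim E(z)\leq2^m-2$, so
\begin{equation}\label{eq:off}
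r([t;a,b])\geq2^{m-1}\qquad\text{for $t\neq0$ and $a$, $b$ in $W_m$.}
\end{equation}

\subsection*{Subalgebras}

A subalgebra of $A_n$ (containing $1$) is \dfn{degenerate} if any two
orthogonal imaginary elements in it have product zero. Degenerate
subalgebras of dimension $1+2^{n-3}$ are constructed in
\cite[Section 4]{BCDI1}, where it is asked whether larger ones exist.

\begin{thm}\label{thm:degenerate}
For $n\geq3$, every degenerate subalgebra of $A_n$ has dimension at most
$1+2^{n-3}$.
\end{thm}

\begin{proof}
We first show that a subspace $U$ of $W_m$ on which the cross product
vanishes has dimension at most $2^{m-2}$. This is clear for $W_2=\C^3$.
Assume it for $W_m$, let $U$ be such a subspace of $W_{m+1}$, and let
$U_0$ be its intersection with the hyperplane $t=0$. By Proposition
\ref{prop:mult}, the cross product vanishes on each of the two projections
of $U_0$ to $W_m$. If $U=U_0$, we get $\dim U\leq2^{m-1}$. Otherwise $U_0$
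lies in $K(z)$ for some $z$ with $t\neq0$. Theorem \ref{thm:kernel}(1)
then shows that the first projection is injective on $U_0$, so
$\dim U\leq1+2^{m-2}\leq2^{m-1}$.

Now let $z_1,\dots,z_d$ be an orthonormal basis for the imaginary part of a
degenerate subalgebra, with $d\geq2$. These elements are zero-divisors, so
they lie in $W_{n-1}$. By Lemma \ref{lem:product}, they are Hermitian
orthogonal and their cross products in $W_{n-1}$ vanish. Their complex
span has dimension $d$, whence $d\leq2^{n-3}$.
\end{proof}

\section{The zero-divisors of $A_5$}\label{sctn:A5}

Throughout this section $a$ and $b$ belong to $W_3$. Alternativity of the
octonions gives the polynomial identity
\begin{equation}\label{eq:alt}
a\times(a\times x)=B(a,x)a-q(a)x
\end{equation}
on $V_3$, and therefore on $W_3$. Put $p=B(a,b)$ and $\Delta=q(a\times b)$.
By \eqref{eq:alt}, $\Delta=q(a)q(b)-p^2$. Since $a\times b$ is orthogonal
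to $a$ and $b$, the condition $a\times b\in\spn(a,b)$ forces $\Delta=0$.

\begin{lemma}\label{lem:W3}
Let $a\neq0$. If $q(a)\neq0$, then $r(a)=3$ and $X_a$ restricts to an
automorphism of $a^\perp=\im X_a$. If $q(a)=0$, then $r(a)=2$ and
\[
\im X_a=\{x : a\times x\in\C a\}\supseteq K(a).
\]
\end{lemma}

\begin{proof}
The first claim is immediate from \eqref{eq:alt}. If $q(a)=0$, then $X_a^2$
has image $\C a$. Thus $\im X_a$, of dimension $2r(a)$, is contained in
$X_a^{-1}(\C a)$, of dimension $8-2r(a)$. Since $r(a)\geq2$ by
\eqref{eq:rmin}, the two spaces are equal and $r(a)=2$.
\end{proof}

\begin{lemma}\label{lem:char}
On $W_3$, $\det(t^2+X_bX_a)=t^2(t^2-p)^2\big((t^2-p)^2+\Delta\big)^2$.
\end{lemma}

\begin{proof}
By continuity we may assume that $\Delta\neq0$. Then $B$ is non-degenerate
on the 3-dimensional space $U=\spn(a,b,a\times b)$. By \eqref{eq:alt},
$X_a$ and $X_b$ preserve $U$, so they preserve $U^\perp$. The map $X_bX_a$
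takes $a$, $b$, and $a\times b$ to $0$, $q(b)a-pb$, and $-p\,a\times b$.
This accounts for the factor $t^2(t^2-p)^2$.

On $U^\perp$, identity \eqref{eq:alt} and its polarization give
$X_a^2=-q(a)$, $X_b^2=-q(b)$, and $X_aX_b+X_bX_a=-2p$. It follows that
$X_bX_a+p$ is skew on $U^\perp$ and has square $-\Delta$. Its eigenvalues
are therefore $\pm\sqrt{-\Delta}$, each with multiplicity two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A5}]
Recall that $\dim\Ann z=28-4r(z)$ and $q(z)=p-t^2$.

First suppose that $t=0$ and that one of $a$, $b$ is zero. By Theorem
\ref{thm:kernel}(2) and Lemma \ref{lem:W3}, the annihilator has dimension
16 if the other is isotropic and 12 if not. This agrees with (1)--(4).

Next suppose that $t=0$ and that $a$ and $b$ are non-zero. The polynomial
in (1) is now $p\,q(a)q(b)$. Let $\nu$ be the number of isotropic vectors
among $a$ and $b$. By Theorem \ref{thm:kernel}(3), $\dim\Ann z$ is $4\nu+4$
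for a $D$-pair and $4\nu$ otherwise. Lemma \ref{lem:W3} identifies the
$D$-pairs.
\begin{itemize}
\item If $\nu=0$, the condition is $p=0$. When it holds, $\Delta\neq0$, so
$a\times b\notin\spn(a,b)$.
\item If $\nu=1$, say with $q(a)=0$, the condition is that $p=0$ and
$a\times b\in\C a$. When $p=0$, the latter is equivalent to
$a\times b\in\spn(a,b)$, because $a\times b$ is orthogonal to $b$. Also
$a\times b\neq0$, because $K(b)=\C b$.
\item If $\nu=2$, the condition is $a\times b\in\C a\cap\C b$, which means
that $a\times b=0$.
\end{itemize}
In each case (1)--(4) follow.

Finally suppose that $t\neq0$, so that $\dim\Ann z=2\dim E(z)\leq12$. This
gives (4), and Lemma \ref{lem:char} gives (1). The same lemma shows that
a non-zero eigenvalue of $X_bX_a$ has multiplicity greater than two only
if $\Delta=0$ and the eigenvalue is $-p$. Thus both sides of (2) and of (3)
imply that $\Delta=0$ and $t^2=p$, and we may assume these equations.

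Now $q(a)q(b)=p^2\neq0$. Write $b=\lambda a+h$ with
$\lambda=p/q(a)\neq0$. Then $B(a,h)=q(h)=0$, and \eqref{eq:alt} gives
\[
(t^2+X_bX_a)x=\lambda B(a,x)a+h\times(a\times x).
\]
The vector $h$ is zero exactly when $a\times b=0$, and in that case
$E(z)=a^\perp$ has dimension 6. Suppose that $h\neq0$. Since
$W_3=\C a\oplus a^\perp$, the map $x\mapsto a\times x$ is an isomorphism
from $E(z)$ to
\[
\{y\in a^\perp : h\times y\in\C a\}.
\]
If $a\notin\im X_h=K(h)^\perp$, this space is $K(h)\cap a^\perp$ and has
dimension 2. If $a=h\times y_0$, then both $K(h)$ and $y_0$ are orthogonal
to $a$, and the space has dimension 4. By Lemma \ref{lem:W3}, the second
case occurs exactly when $a\times h\in\C h$. This is equivalent to
$a\times b\in\spn(a,b)$, because $a\times b=a\times h$ is orthogonal to
$a$. Parts (2) and (3) follow.
\end{proof}

\section{The zero-divisor hypersurface}\label{sctn:hyp}

We begin by finding an equation for the zero-divisors.

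\begin{prop}\label{prop:P}
For each $m\geq3$ there is a homogeneous polynomial $P_m$ on $W_m$ of
degree $2^{m-1}-2$ whose non-zero roots are the zero-divisors. It can be
chosen to be monic of degree $2^{m-1}-2$ in $t$ and to satisfy
\begin{equation}\label{eq:det}
t^2P_m(t;a,b)^2=\det(t^2+X_bX_a).
\end{equation}
\end{prop}

\begin{proof}
Let $N=2^m-1$, and consider the alternating form
$\omega_z(x,y)=B(z\times x,y)$. Using a volume form, regard
$\omega_z^{(N-1)/2}$ as a vector $\pf(z)$ in $W_m$. In any basis, the
coordinates of $\pf(z)$ are, up to non-zero constants, the Pfaffians of the
principal submatrices of $\omega_z$ of size $N-1$. The vector $\pf(z)$ is
non-zero exactly when $K(z)$ is a line, and then it spans that line. So
$\pf(z)$ and $z$ are always dependent. The identities
$z_j\pf(z)_k=z_k\pf(z)_j$ show that $z_j$ divides $\pf(z)_j$ and that
$\pf(z)=P_m(z)z$ for a polynomial $P_m$. This polynomial has the stated
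degree and roots.

Now let $z=[t;a,b]$. The first coordinate $tP_m(z)$ of $\pf(z)$ is a
constant multiple of the Pfaffian of $\omega_z$ on the hyperplane of
elements $[0;x,y]$. By Proposition \ref{prop:mult}, this restriction is
represented by
\[
\half\begin{pmatrix}X_a&-t\\ t&X_b\end{pmatrix}.
\]
Taking determinants and rescaling $P_m$ gives \eqref{eq:det}. A choice of
sign then makes $P_m$ monic in $t$ of the required degree.
\end{proof}

Lemmas \ref{lem:W3} and \ref{lem:char} show that $P_3=-q$ and $P_4=-qQ$,
where
\[
Q(t;a,b)=\big(t^2-B(a,b)\big)^2+q(a\times b).
\]
The total degree of $P_m$ equals its degree in $t$, so the same is true of
each factor. We always take factors to be monic in $t$. They can be
controlled by restricting to $t=0$.

\begin{lemma}\label{lem:factors}
Let $m\geq3$, and suppose that $P_m$ has no repeated factor.
\begin{enumerate}
\item $P_{m+1}(0;a,b)$ is a non-zero constant times $B(a,b)P_m(a)P_m(b)$.
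\item Every factor $F$ of $P_{m+1}$ is even in $t$, and $F(0;a,b)$ is
homogeneous of degree $\half\deg F$ in each of $a$ and $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a$ and $b$ be non-zero. If neither is a zero-divisor, then they form a
$D$-pair exactly when $B(a,b)=0$. By Theorem \ref{thm:kernel}(3), $[0;a,b]$
is therefore a zero-divisor exactly when $B(a,b)P_m(a)P_m(b)=0$. This
product has no repeated factor, so it divides the non-zero polynomial
$P_{m+1}(0;a,b)$. Both have degree $2^m-2$, which proves (1).

By \eqref{eq:det}, $P_{m+1}$ is invariant under
$[t;a,b]\mapsto[t;\lambda a,\lambda^{-1}b]$ for $\lambda$ in $\C^\times$.
This connected group permutes the finitely many monic factors, so it fixes
each of them. Every monomial of $F$ thus has the same degree in $a$ as in
$b$. Since $F$ is homogeneous and $F(0;a,b)\neq0$, part (2) follows.
\end{proof}

The lemma leaves room for a quadratic factor, and $P_4$ has one. The next
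proposition rules this out from then on. For $m=4$ and $\kappa=1$, it can
also be deduced from Koebisu's computation that the norm does not divide
the polynomial $D_{14}$ of \cite{K}; see Remark \ref{rem:K}.

\begin{prop}\label{prop:no-quadric}
If $m\geq4$ and $\kappa\neq0$, then $t^2-\kappa B(a,b)$ does not divide
$P_{m+1}$.
\end{prop}

\begin{proof}
Suppose that it does. We claim that
\begin{equation}\label{eq:uw}
B(u,w)=-1/\kappa
\end{equation}
whenever $a$, $b$, $u$, and $w$ are elements of $W_m$ with $P_m(a)\neq0$,
$a\times u=b$, and $b\times w=a$. Note that these equations give
$B(a,b)=B(u,b)=B(a,w)=0$.

Assume first that $P_m(b)\neq0$. Choose $h$ with $B(a,h)=1$, and put
\[
b_\lambda=b+\lambda h,\qquad M(\lambda)=\kappa\lambda+X_{b_\lambda}X_a.
\]
For $\lambda\neq0$, our supposition makes
$[\sqrt{\kappa\lambda};a,b_\lambda]$ a zero-divisor, so
$\dim\ker M(\lambda)\geq2$ by Theorem \ref{thm:kernel}(1). Since
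$K(a)=\C a$ and $K(b)=\C b$, the kernel of $M(0)$ is the plane $\spn(a,u)$.
Hence $M(\lambda)$ has constant rank near $0$, and there is a holomorphic
family $x(\lambda)=a+\lambda x'+\cdots$ with $M(\lambda)x(\lambda)=0$.

The linear term of this equation is $\kappa a+b\times(a\times x')=0$, so
$a\times x'$ lies in $-\kappa w+\C b$. Moreover, $x(\lambda)$ lies in
$\im X_{b_\lambda}$ for $\lambda\neq0$, so $B(b_\lambda,x(\lambda))=0$. The
linear term here is $1+B(b,x')=0$. Therefore
\[
-1=B(a\times u,x')=-B(u,a\times x')=\kappa B(u,w).
\]

To remove the assumption on $b$, consider the open set of pairs $(b,w)$ for
which $a=b\times w$ satisfies $P_m(a)\neq0$. On this set $X_a$ has constant
rank and $b\in a^\perp=\im X_a$, so a solution $u$ of $a\times u=b$ can be
chosen continuously. The value $B(u,w)$ does not depend on the choice,
because $B(a,w)=0$. The pairs with $P_m(b)\neq0$ are dense, and
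\eqref{eq:uw} follows.

We now contradict \eqref{eq:uw}. Let $e_1,e_2,e_3$ be an orthonormal basis
of $V_2$ with $e_1\times e_2=e_3$. Put $x_j=[0;e_j,0]$ and $y_j=[0;0,e_j]$
in $W_3$. Then $B(x_j,y_k)=\half\delta_{jk}$, and
\[
x_1\times x_2=y_3,\qquad y_1\times y_2=x_3,
\]
together with the cyclic permutations of these equations. Regard $W_3$ as
a subspace of $W_{m-1}$ through $A_3\subseteq A_{m-1}$. For $\tau$ in $\C$,
define elements of $W_m$ by
\[
a=[\tau;x_1,y_1],\qquad b=[0;x_2,y_2],\qquad w=[0;x_3+4\tau x_2,\,y_3].
\]
Proposition \ref{prop:mult} gives
\[
b\times w=a,\qquad a\times b=[0;x_3+\tau x_2,\,y_3-\tau y_2],\qquad
a\times(a\times b)=(\tau^2-1)b.
\]
Since $P_m$ is monic in $t$, all but finitely many $\tau$ satisfy
$P_m(a)\neq0$ and $\tau^2\neq1$. For these we can take
$u=(a\times b)/(\tau^2-1)$, and then
\[
B(u,w)=\frac{B(a,b\times w)}{\tau^2-1}=\frac{\half-\tau^2}{\tau^2-1}.
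\]
This is not constant in $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
By Proposition \ref{prop:P}, it is enough to factor $P_{n-1}$. The
quadratic form $P_3$ is irreducible. We have $Q(0;a,b)=q(a)q(b)$, and no
proper non-constant divisor of this product has equal degrees in $a$ and
$b$. So $Q$ is irreducible by Lemma \ref{lem:factors}(2). This settles
$n=4$ and $n=5$.

We prove by induction on $m\geq4$ that $P_{m+1}$ is irreducible. The first
step is to find an irreducible factor $F$ such that $P_m(a)P_m(b)$ divides
$F(0;a,b)$.

For $m\geq5$, the polynomial $P_m$ is irreducible by induction. By Lemma
\ref{lem:factors}(1), $P_m(a)$ divides $F(0;a,b)$ for some irreducible
factor $F$. By part (2) of that lemma, so does $P_m(b)$.

For $m=4$, the same comparison of degrees shows that the restriction of
each factor to $t=0$ is a constant times a product of some of
\[
B(a,b),\qquad q(a)q(b),\qquad Q(a)Q(b).
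\]
We must show that the last two come from the same irreducible factor. Take
a non-zero isotropic $u$ in $W_3$, and a non-isotropic $v$ in the
6-dimensional space $u^\perp$ that lies outside the 4-dimensional space
$\im X_u$. Then $a=[0;u,v]$ has $q(a)=Q(a)=0$, and $\dim K(a)=3$ by Theorem
\ref{thm:kernel}(3). The Hermitian adjoint of $X_a$ is $-X_{\bar a}$, so
$X_{\bar a}X_a$ is diagonalizable with kernel $K(a)$. By \eqref{eq:det},
$P_5(t;a,\bar a)$ vanishes to order exactly 2 at $t=0$. If the two
products came from different factors, both factors would vanish at
$[0;a,\bar a]$. As they are even in $t$, the order would be at least 4.
So $F$ exists in this case too.

If $F\neq P_{m+1}$, then Lemma \ref{lem:factors} shows that $P_{m+1}/F$ is
$t^2-\kappa B(a,b)$ for some $\kappa\neq0$. This contradicts Proposition
\ref{prop:no-quadric}.
\end{proof}

\begin{cor}\label{cor:link}
For $n\geq4$, the space of unit zero-divisors in $A_n$ has dimension
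$2^n-5$ and is $(2^{n-1}-4)$-connected.
\end{cor}

\begin{proof}
The space is the intersection of the unit sphere with a homogeneous
hypersurface in $\C^N$, where $N=2^{n-1}-1$. It therefore has dimension
$2N-3$. Milnor \cite[Theorem 5.2]{Mi} proved that the link of any point of
a hypersurface in $\C^N$ is $(N-3)$-connected, whether or not the
singularity is isolated.
\end{proof}

\begin{remark}\label{rem:K}
Koebisu \cite{K} proves that $\det L_x=|x|^4D(x)^2$ on $A_m$ for a
homogeneous polynomial $D$ of degree $2^{m-1}-2$, and asks whether
$D=D_{14}$ factors when $m=5$. For $x$ in $V_m$, the determinant of $L_x$
is $|x|^2$ times the determinant of $X_x$ on $x^\perp$. The latter is the
sum of the principal minors of $X_x$ of size $2^m-2$, which is a constant
multiple of $q(\pf(x))$ and hence of $|x|^2P_m(x)^2$. So $D$ restricts on
$V_m$ to a non-zero constant times $P_m$. It follows that $D$ is
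irreducible, even over $\C$, for every $m\geq5$.
\end{remark}

\section{Large annihilators outside $\HH_n^\perp$}\label{sctn:large}

For $a$ and $b$ in $W_m$, define
\[
\Phi_{a,b}(x)=b\times(a\times x)+B(a,b)x-B(b,x)a.
\]
This operator is bilinear in $a$ and $b$, and its transpose with respect to
$B$ is $\Phi_{b,a}$. Theorem \ref{thm:large} will follow once we know when
it vanishes. For $a$ in $V_m$, the equation $\Phi_{a,a}=0$ says that $a$
is alternative, so Proposition \ref{prop:Phi} is a complex counterpart of
Moreno's classification of alternative elements \cite{M2}.

Let $a=[\tau;a_1,a_2]$ and $b=[\sigma;b_1,b_2]$. Two applications of
Proposition \ref{prop:mult} show that $b\times(a\times[0;x,0])=[s';x',y']$,
where
\begin{equation}\label{eq:double}
\begin{aligned}
s'&=\half\tau B(b_2,x)-\half B(b_1,a_1\times x),\\
x'&=\sigma\tau x+b_2\times(a_1\times x)-\half B(a_2,x)b_1,\\
y'&=(\tau b_1-\sigma a_1)\times x+\half B(a_2,x)b_2.
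\end{aligned}
\end{equation}

\begin{lemma}\label{lem:nonzero}
If $m\geq2$ and $a$ and $b$ are non-zero elements of $W_m$, then
$X_bX_a\neq0$.
\end{lemma}

\begin{proof}
For $m=2$, both maps have rank 2 on a 3-dimensional space. Let $m\geq3$,
and suppose that $X_bX_a=0$. The equation $y'=0$ shows that the skew map
$X_{\tau b_1-\sigma a_1}$ has rank at most 1, so it is zero. Hence
$\tau b_1=\sigma a_1$ by \eqref{eq:rmin}, and one of $a_2$, $b_2$ is zero.
By the swap, $\tau b_2=\sigma a_2$ and one of $a_1$, $b_1$ is zero.

If $(\sigma,\tau)\neq(0,0)$, then $a$ and $b$ are proportional. Thus
$\sigma\tau\neq0$ and all $a_j$ and $b_j$ vanish, which contradicts $x'=0$.
If $\sigma=\tau=0$, then up to the swap $a=[0;a_1,0]$ and $b=[0;0,b_2]$.
Now $x'=0$ says that $X_{b_2}X_{a_1}=0$, which is impossible by induction.
\end{proof}

\begin{prop}\label{prop:Phi}
Let $m\geq3$, and let $a$ and $b$ belong to $W_m$.
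\begin{enumerate}
\item If $\Phi_{a,b}=0$, then $a$ and $b$ are linearly dependent.
\item $\Phi_{a,a}=0$ if and only if $a$ belongs to $S_m$.
\end{enumerate}
\end{prop}

\begin{proof}
Proposition \ref{prop:mult} gives
\begin{equation}\label{eq:Phi-e}
\Phi_{a,b}[1;0,0]=[0;\,b_2\times a_2,\ a_1\times b_1].
\end{equation}
By \eqref{eq:double}, the last coordinate of $\Phi_{a,b}[0;x,0]$ is
\[
(\tau b_1-\sigma a_1)\times x+\half\big(B(a_2,x)b_2-B(b_2,x)a_2\big).
\]
Suppose that $\Phi_{a,b}=0$. We claim that each of these two summands
vanishes for all $x$. If $m=3$, then \eqref{eq:Phi-e} makes $a_2$ and
$b_2$ dependent in $W_2=\C^3$, so the second summand vanishes. If
$m\geq4$, then $X_{\tau b_1-\sigma a_1}$ has rank at most 2, so the first
summand vanishes by \eqref{eq:rmin}. This proves the claim. Thus
$\tau b_1=\sigma a_1$, and $a_2$ and $b_2$ are dependent. By the swap,
$\tau b_2=\sigma a_2$, and $a_1$ and $b_1$ are dependent.

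We now have $\tau b=\sigma a$, which proves (1) unless $\sigma=\tau=0$. In
that case write $a=[0;\alpha_1u,\alpha_2v]$ and $b=[0;\beta_1u,\beta_2v]$
with $u$ and $v$ non-zero. The transpose $\Phi_{b,a}$ also vanishes. By
\eqref{eq:double}, the middle coordinate of
$(\Phi_{a,b}-\Phi_{b,a})[0;x,0]$ is
\[
(\alpha_1\beta_2-\alpha_2\beta_1)\,v\times(u\times x).
\]
Lemma \ref{lem:nonzero} gives $\alpha_1\beta_2=\alpha_2\beta_1$, and (1)
follows.

For $m=3$, part (2) is \eqref{eq:alt}. Let $m\geq4$. Equations
\eqref{eq:double} and \eqref{eq:Phi-e} and the swap give
\[
\Phi_{a,a}[s;x,y]=[0;\,\Phi_{a_1,a_2}(x),\ \Phi_{a_2,a_1}(y)].
\]
So $\Phi_{a,a}=0$ if and only if $\Phi_{a_1,a_2}=0$. This is automatic when
$a_1$ or $a_2$ is zero. Otherwise, by (1) and induction, it holds exactly
when $a_1$ and $a_2$ are multiples of one element of $S_{m-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
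Put $m=n-2$. By Lemma \ref{lem:known}(1), we need only consider
$z=[t;a,b]$ with $t\neq0$ and $a$, $b$ in $W_m$. By Theorem
\ref{thm:kernel}(1), the annihilator has dimension $2^{n-1}-4$ exactly when
$E(z)$ is a hyperplane in $W_m$.

Suppose that it is. Then $a$ and $b$ are non-zero, and $E(z)=b^\perp$
because $E(z)\subseteq\im X_b\subseteq b^\perp$. The operator $t^2+X_bX_a$
has rank one and takes $a$ to $t^2a$, so its trace is $t^2$. By
\eqref{eq:trace},
\[
t^2=(2^m-1)t^2-(2^m-2)B(a,b),
\]
and therefore $t^2=B(a,b)$. It follows that $\Phi_{a,b}$ vanishes on
$b^\perp$ and on $a$, which together span $W_m$. By Proposition
\ref{prop:Phi}, $z$ has the stated form.

Conversely, for $z$ of that form we have $\Phi_{a,b}=0$ and
$t^2=B(a,b)\neq0$. Hence $(t^2+X_bX_a)x=B(b,x)a$, and $E(z)=b^\perp$.
\end{proof}

For example, take $u=[1;v,0]$ and $t^2=-\alpha\beta\neq0$. Here $v$ is an
arbitrary element of $W_{n-3}$, so these extremal elements form a family
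of complex dimension $2^{n-3}+1$.

\section{Stability}\label{sctn:stable}

For $m\geq3$ and $k\geq0$, let
\[
Z_m^k=\{z\in W_m\setminus0 : r(z)\leq m-1+k\}.
\]
This is a closed algebraic cone in $W_m\setminus0$. By Lemma
\ref{lem:product}, $T_{m+1}^{4k}$ is its set of unit vectors whenever
$T_{m+1}^{4k}$ is defined. By Theorem \ref{thm:kernel}(2), the elements of
$Z_{m+1}^k$ of the forms $[0;a,0]$ and $[0;0,b]$ make up two disjoint
closed copies $Z^+$ and $Z^-$ of $Z_m^k$.

\begin{lemma}\label{lem:path}
Every point of $Z_{m+1}^k$ is joined to $Z^+\cup Z^-$ by a path in
$Z_{m+1}^k$. The point $[t;a,b]$ is joined to $Z^+$ if $a\neq0$, and to
$Z^-$ if $b\neq0$.
\end{lemma}

\begin{proof}
Suppose that $a\neq0$. By Theorem \ref{thm:kernel}, $r$ is constant on the
path $[\epsilon t;a,\epsilon^2b]$ for $0<\epsilon\leq1$. Indeed, neither
the space $E$ (if $t\neq0$) nor the $D$-pair condition (if $t=0$) depends
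on $\epsilon$. The endpoint $[0;a,0]$ belongs to $Z_{m+1}^k$ because this
set is closed. The case $b\neq0$ follows by the swap. Finally, $E$ is zero
for all elements $[t;a,0]$ with $t\neq0$, so $r$ is constant on them. This
joins $[t;0,0]$ to a point with $a\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:components}]
Put $k=c/4$. We show by induction that $Z_m^k$ is path-connected for
$3\leq m\leq k+3$. By Lemma \ref{lem:W3}, $Z_3^k$ is either the punctured
quadric cone or all of $W_3\setminus0$, and both are path-connected.

Suppose that $Z_m^k$ is path-connected and that $m\leq k+2$. There is a
non-zero $a$ in $W_m$ with $r(a)=m-1$ and $a\in\im X_a$. To obtain it,
begin with a non-zero isotropic vector in $W_3$ and repeatedly apply
$a\mapsto[0;a,0]$, noting that
\[
[0;a,0]\times[-1;0,0]=[0;a,0].
\]
Then $a$ forms a $D$-pair with itself, so $r([0;a,a])=2m-2\leq m+k$. By
Lemma \ref{lem:path}, this point of $Z_{m+1}^k$ is joined to both $Z^+$
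and $Z^-$, and every other point is joined to one of them. Hence
$Z_{m+1}^k$ is path-connected.

If $m\geq k+3$, then $Z_{m+1}^k=Z^+\sqcup Z^-$. This is the stability
theorem of \cite{BCDI1}. In our notation, it holds because Theorem
\ref{thm:kernel}(3), \eqref{eq:rmin}, and \eqref{eq:off} give
$r\geq2m-2>m+k$ for all elements not of the form $[0;a,0]$ or $[0;0,b]$.
So for $n\geq k+4$, the cone $Z_{n-1}^k$ consists of $2^{n-4-k}$ copies of
the connected cone $Z_{k+3}^k$.
\end{proof}

For $c=0$ the stable component is the Stiefel manifold $V_2(\R^7)$
\cite{BDI}. The next one is already singular.

\begin{cor}\label{cor:T4}
For $n\geq5$, the space $T_n^4$ has $2^{n-5}$ components. Each is
homeomorphic to the set of unit vectors in the cone
\[
Y=\big\{[t;a,b]\in\C\times\C^7\times\C^7 : t^2=B(a,b),\ a\times b=0\big\}.
\]
This cone has two irreducible components, of complex dimensions 8 and 9.
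In particular, $T_n^4$ has dimension 17 and is not a manifold.
\end{cor}

\begin{proof}
The first two claims follow from Theorems \ref{thm:components} and
\ref{thm:A5}(3). Let $Y_1$ be the part of $Y$ where $a$ and $b$ are
dependent. It is irreducible, being the image of the irreducible
hypersurface $t^2=\alpha\beta\,q(u)$ under
$(t,\alpha,\beta,u)\mapsto[t;\alpha u,\beta u]$. It has dimension 8,
because it is a branched double cover of the variety of dependent pairs.

Let $Y_2$ be the closure of the set of $[0;a,b]$ with $a$ non-zero and
isotropic and $b$ in $K(a)$. This set is a vector bundle of rank 3 over an
irreducible variety of dimension 6, and it lies in $Y$ because
$K(a)\subseteq\im X_a\subseteq a^\perp$. So $Y_2$ is irreducible of
dimension 9. If $a$ and $b$ are independent and $a\times b=0$, then $a$ is
isotropic by Lemma \ref{lem:W3}. Hence $Y=Y_1\cup Y_2$. Since $Y_1$ has
points with $t\neq0$, it is not contained in $Y_2$. The connected space
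$T_5^4$ therefore has local dimension 15 at some points and 17 at others.
\end{proof}

\begin{ques}
What are the irreducible components of the stable cone $Z_{k+3}^k$ for
general $k$?
\end{ques}

\end{document}
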